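\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{\mathbf A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\mm}{\mathbf m}
\newcommand{\bw}{\mathbf w}
\newcommand{\bW}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}

\title{\textsc{The Fraction of Games without a Satisficing Equilibrium}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Pradelski and Tarbush showed that, for some $c>0$ and all large $n$, at most a fraction $e^{-cn}$ of $n$-agent games lack a profile at which one agent plays one of her two best responses and all others best-respond. We show that this fraction is below $e^{-(n+1)}$ for all numbers of agents and actions, and that this bound is optimal for every $n$. We then determine the exponent of the fraction of games without a $\bk$-satisficing equilibrium over the whole range of $\bk$: within a factor of five for games of every size, and asymptotically exactly for large games.

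\medskip\noindent\emph{Keywords}: satisficing equilibrium, random games, negative dependence.
\end{abstract}

\section{Introduction}

A fraction of about $1/e$ of large games have no pure Nash equilibrium (Arratia, Goldstein, and Gordon, 1989; Rinott and Scarsini, 2000). Pradelski and Tarbush (2024) showed that a slight relaxation of optimization almost removes this problem. They call an action profile a \emph{$\bk$-satisficing equilibrium} if every agent $i$ uses one of her $k_i$ best responses. Their main existence result (Theorem 2 there) says that it is enough to let one agent use her second-best response: for some $c>0$ and all large $n$, this fails in at most a fraction $e^{-cn}$ of $n$-agent games.

Their proof compares the number of equilibria with a Poisson variable of mean $n+1$. The error term, $20n(n+1)^2\max_i m_i/2^n$ when agent $i$ has $m_i$ actions, is much larger than the Poisson probability $e^{-(n+1)}$. It exceeds one for $n\le17$ and yields only $c<\log2$.\footnote{Stanford (2004) treats fixed thresholds as the numbers of actions grow. Later work gives limit laws for pure $\epsilon$-equilibria (Pradelski and Tarbush, 2025) and studies the complexity of the case $k_i=m_i-1$ (Ahunbay et al., 2026). We know of no sharper estimate of the fractions studied here.} How rare, then, are games without a satisficing equilibrium?

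We answer this question for the equilibria of their theorem and for every vector $\bk$, including thresholds that grow with the game.

\subsection{Overview of results}

In Section \ref{sec:one}, we give the optimal form of the existence theorem. The exceptional fraction is less than $e^{-(n+1)}$ for all numbers of agents and actions. For each $n$, this is its supremum over the numbers of actions. As $n$ grows, the fraction equals $(1-o(1))e^{-(n+1)}$, uniformly in the numbers of actions (Theorem \ref{thm:one}). Likewise, the fraction of games without a $\bk$-satisficing equilibrium is less than the Poisson value $\exp(-\prod_ik_i)$. These results have short proofs, based on negative association and the local lemma.

Our main work concerns general $\bk$, where the Poisson value can have the wrong exponent. In Section \ref{sec:all}, we show that, unless a counting argument guarantees existence, the fraction lies between two explicit bounds whose exponents differ by a factor of at most five (Theorem \ref{thm:all}). This tells us exactly when almost all games have an equilibrium, and exactly when the Poisson exponent is correct (Corollary \ref{cor:iff}).

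In Section \ref{sec:exact}, we find the exact exponent. Our lower bound on the fraction gives it, in closed form and uniformly in $\bk$, when agents have many actions (Theorem \ref{thm:exact}). It does so in all large games with equal numbers of actions (Corollary \ref{cor:equal}). The closed form can fail when two agents have few actions, and Theorem \ref{thm:shapes} gives the formula that covers all remaining cases.

\subsection{Illustrative examples and comparison with other work}

Among two-agent games with three actions each, a fraction $156/729\approx0.214$ have no pure Nash equilibrium. The Poisson value is $0.368$, and our lower bound is $0.208$. Next, let two agents have $m$ actions each and accept any response in their top half. The Poisson value is $e^{-m^2/4}$, whereas the true fraction is $2^{-(1+o(1))m^2}$.

The boundary of guaranteed existence is already known in another language. Regard the $m_i-k_i$ responses that agent $i$ rejects as guesses of her own action. A game without a $\bk$-satisficing equilibrium then gives a winning strategy for hat guessing on the complete graph. Such a strategy exists if and only if $\sum_i(1-k_i/m_i)\ge1$ (Kokhas, Latyshev, and Retinsky, 2020, for single guesses; Bla\v zej, Dvo\v r\'ak, and Opler, 2021, in general). Our results count these strategies.

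Our lower bound is a Bethe-type inequality, like that of Schrijver (1998) for perfect matchings. We use the edge-by-edge method of Straszak and Vishnoi (2017), which builds on Gurvits (2006) and Anari and Oveis Gharan (2017). The method needs a correlation inequality, which Straszak and Vishnoi derive from real stability of the local constraints. Our constraint, that some agent is not satisficed, is not real stable for $n\ge3$, so we prove the inequality directly (Lemma \ref{lem:corr}).\footnote{That proof works in a positivity region, as in Scott and Sokal (2005). Fang and Ma (2026) also derive Rayleigh inequalities from the shape of such regions. For related inequalities in urn models, see Kahn and Neiman (2012) and Chan (2025).} The matching upper bound adapts the random-order entropy argument of Radhakrishnan (1997).

\section{Setup}

The set of agents is $N=\{1,\dots,n\}$, with $n\ge2$. Agent $i$ has actions $A_i=\{1,\dots,m_i\}$, with $m_i\ge2$, and a preference relation $\succsim_i$ on $\A=\prod_iA_i$. An \emph{$i$-line} is a set $\{(y,\ba_{-i}):y\in A_i\}$. As in Pradelski and Tarbush (2024), $\succsim_i$ is strict on every $i$-line, and $\mathbf G_{n,\mm}$ is the finite set of all such games. Put
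\[
\rank_i(\ba)=1+|\{y\in A_i:(y,\ba_{-i})\succ_i\ba\}|.
\]
For $1\le k_i\le m_i$, agent $i$ is \emph{$k_i$-satisficed} at $\ba$ if $\rank_i(\ba)\le k_i$. Otherwise she \emph{vetoes} $\ba$. A $\bk$-satisficing equilibrium is a profile that nobody vetoes.

Let $D\subseteq\prod_i\{1,\dots,m_i\}$ be non-empty and downward closed. Write $F(D)$ for the fraction of games in $\mathbf G_{n,\mm}$ in which no profile has its vector of ranks in $D$. We write $F_\bk$ when $D$ consists of the vectors that are at most $\bk$. We write $F^\star$ when $D$ consists of $(1,\dots,1)$ and the $n$ vectors obtained from it by changing one entry to $2$. The theorem of Pradelski and Tarbush states that $F^\star\le e^{-cn}$ for large $n$. Logarithms are natural.

\section{Existence}

All proofs are in the Technical Appendix.

\subsection{One satisficing agent}\label{sec:one}

\begin{theorem}\label{thm:one}
More than a fraction $1-e^{-(n+1)}$ of games have a profile at which one agent is $2$-satisficed and the others best-respond, and this is best possible. Formally, for all $n\ge2$ and all $\mm$,
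\[
\Big(1-\frac{2(n+1)^3}{2^n}\Big)e^{-(n+1)}\le F^\star<e^{-(n+1)},
\]
and $\sup_\mm F^\star=e^{-(n+1)}$ for every $n\ge2$.
\end{theorem}

Such a profile therefore exists in over $95\%$ of two-agent games and in over $99\%$ of four-agent games. The theorem is a case of a result about all monotone requirements on ranks.

\begin{proposition}\label{prop:D}
Let $\kappa=|D|\,\big(1+\sum_i(m_i-1)\big)/|\A|$. Then
\[
F(D)\le\big(1-|D|/|\A|\big)^{|\A|}<e^{-|D|}.
\]
If $\kappa\le1/5$, then also $F(D)\ge e^{-(1+2\kappa)|D|}$.
\end{proposition}

In particular, $F_\bk<\exp(-\prod_ik_i)$. For $\bk=(2,\dots,2)$, this replaces the bound $e^{-cn}$ in Corollary 1 of Pradelski and Tarbush (2024) by $e^{-2^n}$.

\subsection{Arbitrary thresholds}\label{sec:all}

An agent with $k_i=m_i$ never vetoes, and $F_\bk$ is then the $m_i$-th power of the corresponding fraction for the other agents. From now on we therefore assume that $k_i<m_i$ for all $i$. Let
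\[
p_i=k_i/m_i,\qquad q_i=1-p_i,\qquad s=\sum_iq_i,
\]
and label the agents so that $p_1=\min_ip_i$. Define
\[
\beta=\prod_{j\ge2}p_j,\qquad J=-p_1\log(1-\beta).
\]
For $s\ge1$, let $\eta$ be the smallest root in $[0,1]$ of $x=\prod_i(p_i+q_ix)$, and define
\begin{equation}\label{eq:I}
I=(s-1)\log(1-\eta)+\sum_ip_i\log\Big(1+\frac{q_i\eta}{p_i}\Big).
\end{equation}
If $s=1$, then $\eta=1$ and the first term is read as zero.

\begin{theorem}\label{thm:all}
Either every game has a $\bk$-satisficing equilibrium, or $J$ gives the exponent of the exceptional fraction within a factor of five. Formally, if $s<1$ then $F_\bk=0$. If $s\ge1$ then
\[
e^{-I|\A|}\le F_\bk\le e^{-J|\A|}
\qquad\text{and}\qquad
I\le\min\{5,\,1+7\sqrt\beta\}\,J.
\]
\end{theorem}

\begin{corollary}\label{cor:iff}
Along any sequence of triples $(n,\mm,\bk)$ with $s\ge1$:
\begin{itemize}
\item[(a)] $F_\bk\to0$ if and only if $\prod_ik_i\to\infty$;
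\item[(b)] $-\log F_\bk=(1+o(1))\prod_ik_i$ if and only if $\beta\to0$.
\end{itemize}
\end{corollary}

\subsection{The exact exponent}\label{sec:exact}

Assume that $s\ge1$, and define $R$ by $F_\bk=e^{-R|\A|}$.

\begin{theorem}\label{thm:exact}
When agents have many actions, the exponent is given by \eqref{eq:I}, uniformly in the number of agents and in their thresholds. Formally, with $m=\min_{j\ge2}m_j$,
\[
R\le I\le\Big(1+5\sqrt{\frac{\log m}{m-1}}\,\Big)R.
\]
\end{theorem}

\begin{corollary}\label{cor:equal}
If every agent has $m$ actions, then $F_\bk=\exp(-(1+o(1))I\,m^n)$ as $m^n\to\infty$, uniformly over all $\bk$ with $s\ge1$.
\end{corollary}

Some condition on the numbers of actions is needed. Take $\mm=(2,2,M)$ and $\bk=(1,1,M-1)$. One eighth of $2\times2$ games have no pure Nash equilibrium, so $F_\bk\ge8^{-M}$ and $R\le\frac34\log2$. However, $I\to\log2$ as $M\to\infty$.

The remedy is to treat the agents with few actions as a block. For non-empty $B\subseteq N$, let $\A_B=\prod_{i\in B}A_i$. Let $\mathcal E_B$ be the set of $(k_i)_{i\in B}$-satisficing equilibria of a uniformly random game among the agents in $B$. Write $\KL(q\|t)=q\log\frac qt+(1-q)\log\frac{1-q}{1-t}$, and define
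\begin{gather*}
\gamma_B(w)=-\frac1{|\A_B|}\log\E\big[(1-w)^{|\mathcal E_B|}\big],
\qquad h_B(x)=\prod_{j\notin B}(p_j+q_jx),\\
\Lambda_B(x)=\gamma_B(h_B(x))-\sum_{j\notin B}\KL\big(q_j\,\|\,(1-x)q_j\big),
\qquad I_B=\sup_{0\le x<1}\Lambda_B(x).
\end{gather*}

\begin{theorem}\label{thm:shapes}
The exponent is given by $I_B$ whenever the agents outside $B$ have many actions. Formally, there is a function $\delta$, with $\delta(M)\to0$ as $M\to\infty$, such that
\[
R\le I_B\le(1+\delta(M))R
\]
for every $(n,\mm,\bk)$ with $s\ge1$ and every non-empty $B$ that contains all agents with fewer than $M$ actions. Moreover, $I_B=I$ if $|B|=1$.
\end{theorem}

Thus \eqref{eq:I} is asymptotically exact as soon as the second-smallest number of actions diverges.

Together, the theorems determine $R$ to any prescribed relative accuracy for every $(n,\mm,\bk)$. Choose $M$ large, and let $B$ be the set of agents with fewer than $M$ actions. If $B$ is empty, Theorem \ref{thm:exact} applies. If $B$ is large, then $\beta\le(1-1/M)^{|B|-1}$ is small and Theorem \ref{thm:all} applies. Otherwise Theorem \ref{thm:shapes} applies, and $\gamma_B$ involves only games whose size is bounded in terms of the accuracy.

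\section{Conclusion}

We have found the optimal bound in the existence theorem for one satisficing agent, and the exponent of the non-existence fraction for all thresholds.

Some questions remain. Theorems \ref{thm:exact} and \ref{thm:shapes} give the first-order asymptotics of $\log F_\bk$, not those of $F_\bk$. We do not claim that the factor five or our error terms are optimal. For general downward closed sets $D$, we have determined the exponent only when $\kappa$ is small.

\appendix
\section{Technical Appendix}

Draw a game uniformly from $\mathbf G_{n,\mm}$. Permuting the profiles of one $i$-line within $\succsim_i$ is a bijection of $\mathbf G_{n,\mm}$. Hence the rankings of the lines are independent uniform permutations.

\subsection{Appendix to Section \ref{sec:one}}

A finite family of random variables is \emph{negatively associated} if any two non-decreasing functions of disjoint subfamilies have non-positive covariance. The entries of a uniform permutation are negatively associated, and so is a union of independent negatively associated families (Joag-Dev and Proschan, 1983). The family of all the variables $\rank_i(\ba)$ is therefore negatively associated. By induction,
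\begin{equation}\label{eq:NA}
\E\prod_\ba f_\ba\le\prod_\ba\E f_\ba
\end{equation}
whenever each $f_\ba$ is a non-negative, non-decreasing function of the ranks at $\ba$.

\subsubsection{Proof of Proposition \ref{prop:D}}

The rank vector at $\ba$ lies in $D$ with probability $\pi=|D|/|\A|$. The indicator of the complementary event is non-decreasing, so \eqref{eq:NA} gives $F(D)\le(1-\pi)^{|\A|}<e^{-|D|}$.

Let $d=1+\sum_i(m_i-1)$, so that $\kappa=\pi d$. The event at $\ba$ is independent of the family of events at the profiles that share no line with $\ba$. This excludes $d-1$ other profiles. The local lemma (Alon and Spencer, 2016, Lemma 5.1.1) therefore gives $F(D)\ge(1-\xi)^{|\A|}$ for any $\xi\in(0,1)$ with $\xi(1-\xi)^{d-1}\ge\pi$. Take $y=\pi(1+2\kappa)$ and $\xi=y/(1+y)$. For $\kappa\le1/5$,
\[
\xi(1-\xi)^{d-1}=y(1+y)^{-d}\ge y(1-dy)=\pi(1+\kappa-4\kappa^2-4\kappa^3)\ge\pi.
\]
Hence $F(D)\ge(1+y)^{-|\A|}\ge e^{-(1+2\kappa)|D|}$.\qed

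\subsubsection{Proof of Theorem \ref{thm:one}}

Here $|D|=n+1$, which gives the upper bound. The ratio $d/|\A|$ is non-increasing in each $m_i$, so $\kappa\le(n+1)^2/2^n$. The lower bound is trivial unless $2(n+1)^3<2^n$. In that case $\kappa<1/6$, and Proposition \ref{prop:D} gives
\[
F^\star\ge e^{-(n+1)}e^{-2\kappa(n+1)}\ge e^{-(n+1)}\big(1-2(n+1)^3/2^n\big).
\]
Finally, if $n$ is fixed and all $m_i\to\infty$, then $\kappa\to0$, so $F^\star\to e^{-(n+1)}$.\qed

\subsection{Appendix to Section \ref{sec:all}}

A \emph{slot} is a pair $\sigma=(i,\ba)$. Let $X_\sigma$ be the indicator that $i$ is $k_i$-satisficed at $\ba$, and put $p_\sigma=p_i$ and $q_\sigma=q_i$. We call $\mathbf X=(X_\sigma)$ the \emph{configuration}. Along each $i$-line, agent $i$'s indicators mark a uniform $k_i$-subset, independently across lines. We also write
\[
r_j(x)=p_j+q_jx,\qquad Z_B(\bw)=\E\prod_{\ba\in\mathcal E_B}(1-w_\ba)\quad\text{for }\bw\in[0,1]^{\A_B},
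\]
so that $Z_B(w\one)=e^{-|\A_B|\gamma_B(w)}$. A \emph{slice} is a copy of $\A_B$ in $\A$, obtained by fixing the actions of the agents outside $B$.

\subsubsection{A correlation inequality}

Call a random $0$--$1$ vector $\mathbf X$ \emph{admissible} if its coordinates are partitioned into independent cells as follows. Each cell has a fixed number of ones. Subject to this, its law is proportional to $\prod_\sigma z_\sigma^{X_\sigma}$ for some weights $z_\sigma>0$. For a set $S$ of coordinates, let $X_S=\prod_{\sigma\in S}X_\sigma$. If $\Pr[X_S=1]>0$, then conditioning on $X_S=1$ and deleting $S$ leaves an admissible vector.

\begin{lemma}\label{lem:corr}
Let $\mathbf X$ be admissible, let $\mathcal S$ be a family of disjoint non-empty sets of coordinates, and let
\[
G(\bw)=\E\prod_{S\in\mathcal S}(1-w_SX_S).
\]
Let a subscript $S$ on a polynomial denote $-\partial/\partial w_S$. Then $G\,G_{ST}\le G_SG_T$ on $[0,1]^{\mathcal S}$ for all $S,T\in\mathcal S$.
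\end{lemma}

\begin{proof}
The polynomial $G$ is affine in each variable, so the case $S=T$ is trivial. Let $\Omega(G)$ be the set of $\bw\in[0,\infty)^{\mathcal S}$ such that $G>0$ on the box $[\mathbf0,\bw]$. This set is downward closed and relatively open, and it contains $[0,1)^{\mathcal S}$. By continuity, it suffices to prove that, on $\Omega(G)$,
\[
\text{(a)}\quad G_S\ge0\text{ for all }S,\qquad\qquad
\text{(b)}\quad G\,G_{ST}\le G_SG_T\text{ for all }S\ne T.
\]

We first show that (a) implies the following.
\[
\text{(c)}\quad\text{If }\Pr[X_S=1]>0,\text{ then }G_S>0\text{ on }\Omega(G).
\]
Given $\bw\in\Omega(G)$, choose $\bw^+\in\Omega(G)$ strictly larger in every coordinate. Then $G_S(\bw)$ is a convex combination of the values of $G_S$ at the corners of $[\mathbf0,\bw^+]$. These values are non-negative, and $G_S(\mathbf0)=\Pr[X_S=1]$ has positive weight.

Next we show that (a) implies (b). We may assume that $\Pr[X_S=1]>0$, since otherwise both sides vanish. Starting at $\bw\in\Omega(G)$, raise $w_S$ until the point first leaves $\Omega(G)$, say at $\bw^*$. By (c), this happens at a finite value. By (a) and continuity, $G\ge G(\bw^*)\ge0$ on $[\mathbf0,\bw^*]$. As $\bw^*\notin\Omega(G)$, it follows that $G(\bw^*)=0$. The expression $G_SG_T-G\,G_{ST}$ does not depend on $w_S$. Its value at $\bw$ is therefore $G_S(\bw^*)G_T(\bw^*)\ge0$.

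It remains to prove (a). We use induction on the \emph{excess} $\sum_{S}(|S|-1)$, simultaneously for all admissible vectors and families.

Suppose that the excess is zero. Up to a positive constant, $G$ is a product over cells of elementary symmetric polynomials $E_k$ in the variables $z_\sigma(1-w_\sigma)$, where $w_\sigma=0$ if $\{\sigma\}\notin\mathcal S$. If $S$ and $T$ lie in different cells, (b) is an equality. If they lie in the same cell, $G_SG_T-G\,G_{ST}$ is a non-negative multiple of $E_{k-1}^2-E_kE_{k-2}$, evaluated at the other variables of that cell. By Newton's inequalities this is non-negative for all real arguments. Thus (b) holds, so $G_S/G$ is non-decreasing in each variable on $\Omega(G)$. Since $G_S(\mathbf0)\ge0$, (a) follows.

Now suppose that some $S\in\mathcal S$ is a disjoint union of non-empty sets $U$ and $V$. Let $H$ be the polynomial of the family in which $S$ is replaced by $U$ and $V$. This family has smaller excess. Fix $\bw\in\Omega(G)$, and evaluate $H$ and its derivatives at the point with $w_U=w_V=0$ and all other coordinates as in $\bw$. This point lies in $\Omega(H)$, and
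\[
G=H-w_SH_{UV}.
\]
If $\Pr[X_U=1]=0$, then $H_{UV}\equiv0$ and (a) follows from the induction hypothesis. Otherwise, $H_U$ is a positive multiple of the polynomial obtained by conditioning on $X_U=1$ and deleting $U$. By (c), our point lies in $\Omega(H_U)$. The induction hypothesis thus applies to both $H$ and $H_U$. It gives $G_S=H_{UV}\ge0$ and, for $T\ne S$,
\[
H_{UVT}\le H_{UV}\frac{H_{UT}}{H_U}\le H_{UV}\frac{H_T}{H}.
\]
Hence $G_T=H_T-w_SH_{UVT}\ge H_TG/H\ge0$.
\end{proof}

\subsubsection{Replacing vetoes by independent ones}

\begin{lemma}\label{lem:cut}
If $\varnothing\ne B\subseteq B'\subseteq N$, then $F_\bk\ge e^{-I_{B'}|\A|}\ge e^{-I_B|\A|}$.
\end{lemma}

\begin{proof}
Let $C$ be a set of slots, which we call \emph{cut}. Give each $\sigma\in C$ parameters $z_\sigma>0$ and $t_\sigma\in(0,1)$. Put $\tilde X_\sigma=1-t_\sigma$ for $\sigma\in C$ and $\tilde X_\sigma=X_\sigma$ otherwise. Define
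\[
\Phi_C=\E\Bigg[\prod_{\sigma\in C}z_\sigma^{X_\sigma-p_\sigma}e^{\KL(q_\sigma\|t_\sigma)}\prod_{\ba\in\A}\Big(1-\prod_{i\in N}\tilde X_{i,\ba}\Big)\Bigg],
\]
and let $\phi(C)$ be the infimum of $\Phi_C$ over the parameters. Then $\phi(\varnothing)=F_\bk$, so the following two steps prove the lemma.

\medskip\noindent\emph{Step 1: cutting one more slot does not increase $\phi$.}
Fix $C$, its parameters, and a slot $\sigma=(i,\ba)\notin C$. Write $p=p_i$, $q=q_i$, $X=X_\sigma$, and $Y=\prod_{j\ne i}\tilde X_{j,\ba}$. Let $\langle\xi\rangle$ be the expectation defining $\Phi_C$, with the factor $1-XY$ of the profile $\ba$ replaced by $\xi$.

Weighting by $\prod_{\tau\in C}z_\tau^{X_\tau}$ gives an admissible law, up to normalization. Apply Lemma \ref{lem:corr} to this law and the following sets. The set $\{\sigma\}$ and the set of other uncut slots at $\ba$ both have weight zero. For each other profile, the set of its uncut slots has weight $\prod(1-t_\tau)$, taken over its cut slots. Empty sets contribute only constants and are omitted. We obtain $\langle1\rangle\langle XY\rangle\le\langle X\rangle\langle Y\rangle$. In terms of the non-negative numbers
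\[
c_{00}=\langle1-X\rangle,\quad c_{10}=\langle X\rangle,\quad
c_{01}=\langle(1-X)(1-Y)\rangle,\quad c_{11}=\langle X(1-Y)\rangle,
\]
this says that $c_{10}c_{01}\le c_{00}c_{11}$. Moreover, $\Phi_C=c_{00}+c_{11}$.

We now follow Straszak and Vishnoi (2017). With $z=z_\sigma$ and $y=(1-t_\sigma)/t_\sigma$,
\[
\Phi_{C\cup\{\sigma\}}=p^pq^q(zy)^{-p}\,(c_{00}+c_{10}z+c_{01}y+c_{11}zy).
\]
Subject to $zy=v^2$, the infimum of $c_{10}z+c_{01}y$ is $2v\sqrt{c_{10}c_{01}}\le2v\sqrt{c_{00}c_{11}}$. Therefore
\begin{align*}
\inf_{z,y>0}\Phi_{C\cup\{\sigma\}}
&\le p^pq^q\inf_{v>0}v^{-2p}\big(\sqrt{c_{00}}+v\sqrt{c_{11}}\big)^2\\
&=(c_{00}/q)^q(c_{11}/p)^p\le c_{00}+c_{11},
\end{align*}
where the last step is the weighted arithmetic--geometric mean inequality.

\medskip\noindent\emph{Step 2: if $C$ consists of all slots of agents outside $B$, then $\phi(C)=e^{-I_B|\A|}$.}
This is immediate for $B=N$, so let $B\ne N$. By independence, $\Phi_C$ is the product of $\E\prod_{\sigma\in C}z_\sigma^{X_\sigma-p_\sigma}$ and one factor for each slice. The first factor has infimum one, by Jensen's inequality. The factor of a slice is
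\[
Z_B(\bw)\exp\Big(\sum_{j\notin B}\sum_{\ba\in\A_B}\KL(q_j\|t_{j,\ba})\Big),
\qquad w_\ba=\prod_{j\notin B}(1-t_{j,\ba}).
\]
Here $Z_B(\bw)$ is the probability that the slice has no equilibrium when each $j\notin B$ vetoes each $\ba$ independently with probability $t_{j,\ba}$. Expand over these vetoes and put $y_\sigma=(1-t_\sigma)/t_\sigma$. The factor becomes a non-negative combination of the terms $\prod_\sigma y_\sigma^{b_\sigma-p_\sigma}$ with $b_\sigma\in\{0,1\}$, so it is convex in $(\log y_\sigma)$. It is also invariant under relabelings of the actions of agents in $B$, which act transitively on $\A_B$. By averaging, we may restrict the infimum to $t_{j,\ba}=t_j$. Thus
\[
-\frac{\log\phi(C)}{|\A|}=\sup_{(t_j)}\Big[\gamma_B\Big(\prod_{j\notin B}(1-t_j)\Big)-\sum_{j\notin B}\KL(q_j\|t_j)\Big].
\]

It remains to show that we may take $t_j=\theta q_j$ for a common $\theta\in(0,1]$. If $\prod(1-t_j)\le\prod p_j$, then $\theta=1$ does at least as well, since $\gamma_B$ is non-decreasing. Otherwise, choose $\theta$ with $\prod(1-\theta q_j)=\prod(1-t_j)$. The function $t\mapsto\KL(q_j\|t)-(1/\theta-1)\log(1-t)$ is minimized at $t=\theta q_j$. Summing over $j$ gives $\sum\KL(q_j\|\theta q_j)\le\sum\KL(q_j\|t_j)$. Setting $x=1-\theta$ identifies the supremum as $I_B$.
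\end{proof}

\subsubsection{The closed form}

Differentiation gives, for $\varnothing\ne B\subsetneq N$ and $h=h_B(x)$,
\begin{equation}\label{eq:deriv}
\Lambda_B'(x)=\frac{h'}{h}\Big(h\,\gamma_B'(h)-\frac{x}{1-x}\Big).
\end{equation}

\begin{lemma}\label{lem:calc}
Let $s\ge1$. Then $I_{\{i\}}=\lim_{x\uparrow\eta}\Lambda_{\{i\}}(x)=I$ for every $i$. Moreover, $u=\sum_{j\ge2}q_j\eta/r_j(\eta)$ satisfies
\[
u\le p_1,\qquad\eta\le e\beta,\qquad u\sqrt\eta\le eJ,\qquad I-J\le1.4\,\eta u\le4\sqrt\eta\,J.
\]
\end{lemma}

\begin{proof}
The function $f=\prod_ir_i$ is strictly convex on $[0,1]$, with $f(0)>0$, $f(1)=1$, and $f'(1)=s$. Thus $f(x)>x$ on $[0,\eta)$ and $f(x)<x$ on $(\eta,1)$, and $\eta=1$ exactly when $s=1$.

Let $h=h_{\{i\}}$. Since $\gamma_{\{i\}}(w)=-p_i\log(1-w)$, the bracket in \eqref{eq:deriv} is
\[
\frac{p_ih}{1-h}-\frac x{1-x}=\frac{f(x)-x}{(1-h)(1-x)}.
\]
So the supremum of $\Lambda_{\{i\}}$ is its limit at $\eta$. We also have
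\begin{equation}\label{eq:lim}
\lim_{x\uparrow\eta}\frac{1-h(x)}{1-x}=\frac{p_i}{r_i(\eta)}.
\end{equation}
For $s>1$ this follows from $h(\eta)=\eta/r_i(\eta)$, and for $s=1$ from $h'(1)=p_i$. Substituting \eqref{eq:lim} into
\[
\Lambda_{\{i\}}(x)=-p_i\log\frac{1-h(x)}{1-x}+(s-1)\log(1-x)+\sum_{j\ne i}p_j\log\frac{r_j(x)}{p_j}
\]
shows that the limit is $I$.

Now take $i=1$, and let $\rho=h(\eta)$, so that $\eta=r_1(\eta)\rho$. All sums below are over $j\ge2$. Since $e^y-1$ and $\sinh y$ are superadditive on $[0,\infty)$,
\[
\sum\frac{1-r_j(x)}{r_j(x)}\le\frac{1-h(x)}{h(x)},\qquad
\sum\frac{1-r_j(x)}{\sqrt{r_j(x)}}\le\frac{1-h(x)}{\sqrt{h(x)}}.
\]
Divide by $1-x$, use $1-r_j(x)=(1-x)q_j$, and apply \eqref{eq:lim}. The first inequality gives $u\le p_1$. The second, together with $r_j\ge r_1$, gives
\[
\sum\frac{q_j}{r_j(\eta)}\le\frac{p_1}{r_1(\eta)^{3/2}\rho^{1/2}},
\qquad\text{that is,}\qquad u\sqrt\eta\le p_1\rho.
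\]

Put $u_j=q_j\eta/r_j(\eta)$. Then $u_j\le u\le p_1$ and $1-u_j=p_j/r_j(\eta)\ge p_1$, so $u_j\le1/2$. Let $L=\log(\rho/\beta)=-\sum\log(1-u_j)$. We obtain
\[
L\le\sum\frac{u_j}{1-u_j}\le1\qquad\text{and}\qquad L\le(2\log2)u\le1.4\,u.
\]
The first bound gives $\eta\le\rho\le e\beta$ and $u\sqrt\eta\le ep_1\beta\le eJ$.

Finally, $1/h$ is convex and equals one at $x=1$, so $(1/h(x)-1)/(1-x)$ is non-increasing. By \eqref{eq:lim}, it is at least $p_1/\eta$ for $x<\eta$. For such $x$, the bracket in \eqref{eq:deriv} is therefore at most $(\eta-x)/(1-x)\le\eta$. Since $\Lambda_{\{1\}}(0)=J$, integration gives
\[
I-J\le\eta L\le1.4\,\eta u\le1.4\,e\sqrt\eta\,J\le4\sqrt\eta\,J.\qedhere
\]
\end{proof}

\subsubsection{Proofs of Theorem \ref{thm:all} and Corollary \ref{cor:iff}}

Agent $i$ vetoes exactly $q_i|\A|$ profiles. If $s<1$, some profile is therefore not vetoed.

Let $s\ge1$. Condition on the rankings of agent $1$. She is satisficed at exactly $p_1|\A|$ profiles, and each of these is an equilibrium with probability $\beta$. Applying \eqref{eq:NA} to the ranks of the other agents gives $F_\bk\le(1-\beta)^{p_1|\A|}=e^{-J|\A|}$. Lemmas \ref{lem:cut} and \ref{lem:calc} give $F_\bk\ge e^{-I|\A|}$ and $I\le(1+4\sqrt\eta)J$. Since $\eta\le\min\{1,e\beta\}$ and $4\sqrt e<7$, the theorem follows.

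For the corollary, note that
\[
J|\A|=\frac{-\log(1-\beta)}{\beta}\prod_ik_i.
\]
The first factor is at least $1+\beta/2$ and tends to one as $\beta\to0$. With the theorem, this gives (b) and the ``if'' part of (a). If $\prod_ik_i$ is bounded along a subsequence, then $\beta\le k_2/(k_2+1)$ is bounded away from one there. So $J|\A|$ is bounded on that subsequence, and $F_\bk\ge e^{-5J|\A|}$ does not tend to zero.\qed

\subsection{Appendix to Section \ref{sec:exact}}

Throughout, $s\ge1$. The results above give, for every non-empty $B$,
\begin{equation}\label{eq:chain}
J\le R\le I_B\le I\le(1+4\sqrt\eta)J.
\end{equation}

\subsubsection{An entropy bound}

\begin{lemma}\label{lem:ent}
Let $\varnothing\ne B\subsetneq N$ and $x\in[0,1)$. Put
\[
\theta=1-x,\qquad w=h_B(x),\qquad s'=\sum_{j\notin B}q_j,\qquad\epsilon=\max_{j\notin B}\frac{\log m_j}{m_j-1}.
\]
There is a random vector $\bW\in[0,1]^{\A_B}$, with $Z_B(\bW)>0$, such that
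\begin{equation}\label{eq:ent}
\Lambda_B(x)-R\le\epsilon\sum_{j\notin B}\frac{q_jx}{r_j(x)}+\frac1{|\A_B|}\E\log\frac{Z_B(\bW)}{Z_B(w\one)}.
\end{equation}
Moreover, a uniformly chosen coordinate $W$ of $\bW$ satisfies
\begin{equation}\label{eq:W}
\E W\ge w(1-\epsilon\theta s'),\qquad\E|W-w|\le\theta\big(\sqrt{\epsilon s'}+2\epsilon s'\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix a linear order on $A_j$ for each $j\notin B$. Reveal the configuration slice by slice, in the resulting lexicographic order. Let $V_{j,\ba}=1-X_{j,\ba}$. Call a profile on the $j$-line through $\ba$ \emph{remaining} if its $j$-th action is not earlier than $a_j$. Let $\hat q_{j,\ba}$ be the proportion of remaining profiles that $j$ vetoes. This is determined by the earlier slices, because the number of vetoes on the line is fixed.

Given the earlier slices, the variables $V_{j,\ba}$ of the current slice, for $j\notin B$, belong to distinct lines. They are therefore independent Bernoulli variables with means $\hat q_{j,\ba}$. They are also independent of the indicators of the agents in $B$, which have their original law.

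Modify this conditional law in two steps. First replace each mean $\hat q_{j,\ba}$ by $\theta\hat q_{j,\ba}$. Then condition on the slice having no equilibrium. That event has probability $Z_B(\bW)$, where
\[
W_\ba=\prod_{j\notin B}(1-\theta\hat q_{j,\ba}).
\]
For a configuration $\mathbf X$ without equilibria, these probabilities are positive. Let $Q(\mathbf X)$ be the product of the modified conditional probabilities of its slices, and let $P(\mathbf X)$ be its original probability. The values of $Q$ sum to at most one. So if $\mathbf X$ is drawn conditionally on having no equilibrium, Jensen's inequality gives
\[
\E\log\frac{Q(\mathbf X)}{P(\mathbf X)}\le-\log F_\bk=R|\A|.
\]

Now choose the orders and a profile $\ba$ uniformly at random, independently of each other and of $\mathbf X$. Write $V_j=V_{j,\ba}$, $\hat q_j=\hat q_{j,\ba}$, and $W=W_\ba$, and let $\bW$ be the vector of the slice of $\ba$. Averaging the last inequality gives
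\begin{equation}\label{eq:gibbs}
R\ge\sum_{j\notin B}\E\Big[V_j\log\theta+(1-V_j)\log\frac{1-\theta\hat q_j}{1-\hat q_j}\Big]-\frac{\E\log Z_B(\bW)}{|\A_B|},
\end{equation}
where a term with coefficient zero is read as zero.

Given $\mathbf X$ and the $j$-line through $\ba$, the number $\nu$ of remaining profiles is uniform on $\{1,\dots,m_j\}$. These profiles form a uniform $\nu$-subset of the line, and $\ba$ is uniform in that subset. The formulas for sampling without replacement give
\[
\E[V_j\mid\hat q_j]=\hat q_j,\qquad\E\hat q_j=q_j,\qquad\Var\hat q_j=\epsilon_jp_jq_j,
\]
where
\[
\epsilon_j=\E\frac{m_j-\nu}{(m_j-1)\nu}=\frac1{m_j-1}\sum_{l=2}^{m_j}\frac1l\le\epsilon.
\]
In particular, the $j$-th summand in \eqref{eq:gibbs} equals $-\E\KL(\hat q_j\|\theta\hat q_j)$.

For $x=0$ these summands vanish, and \eqref{eq:ent} follows. For $x>0$, put
\[
\lambda=\frac x{r_j(x)},\qquad\alpha=\frac{1-\hat q_j}{p_j},\qquad
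\alpha'=\frac{1-\theta\hat q_j}{r_j(x)}=\lambda+(1-\lambda)\alpha.
\]
Both $\alpha$ and $\alpha'$ have mean one, and $\alpha'\ge\lambda$. Using $\log y\le y-1$, we get
\begin{align*}
\E\KL(\hat q_j\|\theta\hat q_j)-\KL(q_j\|\theta q_j)
&=p_j\E\Big[\alpha\log\frac\alpha{\alpha'}\Big]
\le p_j\E\frac{(\alpha-\alpha')^2}{\alpha'}\\
&\le p_j\lambda\Var\alpha=\epsilon_j\frac{q_jx}{r_j(x)}.
\end{align*}
Together with \eqref{eq:gibbs}, this proves \eqref{eq:ent}.

To prove \eqref{eq:W}, condition on $\mathbf X$ and $\ba$. Each $\hat q_j$ then depends only on the order of $A_j$, so these variables are conditionally independent. Their conditional means are
\[
\E_\nu\Big[\frac1\nu\Big(V_j+(\nu-1)\frac{m_jq_j-V_j}{m_j-1}\Big)\Big]=q_j+\epsilon_j(V_j-q_j).
\]
Hence
\[
\E[W\mid\mathbf X,\ba]=\prod_{j\notin B}\big(r_j(x)-\theta\epsilon_j(V_j-q_j)\big).
\]
Since $V_j-q_j\le p_jV_j\le r_j(x)V_j$, this product is at least $w(1-\epsilon\theta\sum_jV_j)$. Taking expectations gives the first bound. All factors lie in $[0,1]$, so the product differs from $w$ by at most $\theta\epsilon\sum_j|V_j-q_j|$, whose mean is at most $2\theta\epsilon s'$. Lastly, the variance of a product of independent $[0,1]$-valued variables is at most the sum of their variances. Thus $\E\Var(W\mid\mathbf X,\ba)\le\theta^2\sum_j\Var\hat q_j\le\theta^2\epsilon s'$, and the second bound follows.
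\end{proof}

\subsubsection{Proofs of Theorem \ref{thm:exact} and Corollary \ref{cor:equal}}

Apply Lemma \ref{lem:ent} with $B=\{1\}$, so that $\epsilon=\log m/(m-1)$. Now $Z_B(\bW)$ is the average of $\prod_{\ba\in S}(1-W_\ba)$ over all $k_1$-subsets $S$ of $A_1$. By Maclaurin's inequality, it is at most the $k_1$-th power of the average of the numbers $1-W_\ba$. By Jensen's inequality and \eqref{eq:W}, the last term of \eqref{eq:ent} is then at most
\[
p_1\log\frac{1-\E W}{1-w}\le\epsilon s'\,\frac{p_1w\theta}{1-w}.
\]
Let $x\uparrow\eta$. By \eqref{eq:lim}, this bound tends to $\epsilon s'\eta\le\epsilon u$. The other error term in \eqref{eq:ent} tends to $\epsilon u$. Hence $I-R\le2\epsilon u$. Lemma \ref{lem:calc} also gives $I-R\le I-J\le1.4\,\eta u$. Taking the geometric mean of these two bounds,
\[
0\le I-R\le\sqrt{2.8\,\epsilon}\;u\sqrt\eta\le e\sqrt{2.8\,\epsilon}\,J\le5\sqrt\epsilon\,R.
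\]
This proves the theorem.

For the corollary, note that $\beta\le(1-1/m)^{n-1}$. Theorems \ref{thm:all} and \ref{thm:exact} give
\[
0\le\frac IR-1\le\min\Big\{7(1-1/m)^{(n-1)/2},\;5\sqrt{\frac{\log m}{m-1}}\Big\},
\]
and the right-hand side tends to zero as $m^n\to\infty$.\qed

\subsubsection{Proof of Theorem \ref{thm:shapes}}

The inequality $R\le I_B$ is part of \eqref{eq:chain}, and the case $|B|=1$ is in Lemma \ref{lem:calc}. Let $\delta(M)$ be the supremum of $I_B/R-1$ over all permitted $(n,\mm,\bk,B)$. It is at most four, by \eqref{eq:chain}. We must show that $I_B/R\to1$ along any sequence of permitted choices with $M\to\infty$. Since $I_N=R$, we may assume that $B\ne N$. Passing to subsequences leaves three cases.

\medskip\noindent\emph{Case 1: $\eta\to0$.} The claim follows from \eqref{eq:chain}.

\medskip\noindent\emph{Case 2: $\eta$ is bounded away from zero and $p_1\to0$.} For $j\ge2$, Lemma \ref{lem:calc} gives $1/m_j\le q_j\le u/\eta\le p_1/\eta$. So $\min_{j\ge2}m_j\to\infty$, and the claim follows from Theorem \ref{thm:exact} and \eqref{eq:chain}.

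\medskip\noindent\emph{Case 3: $\eta$ and $p_1$ are both bounded away from zero.} Then so is $\pi=\prod_ip_i\ge p_1\eta/e$. We have $R\ge J\ge\pi$, $h_B\ge\pi$, and $s\le\log(1/\pi)$. It therefore suffices to show that $I_B-R\to0$. We use the notation of Lemma \ref{lem:ent}, in which now $\epsilon\to0$.

First we find $x\in[0,1)$ such that
\begin{equation}\label{eq:choice}
\Lambda_B(x)\ge I_B-\epsilon\qquad\text{and}\qquad\theta w\,\gamma_B'(w)\le2.
\end{equation}
Start at a point that satisfies the first condition, and increase $x$ as long as the second fails. While it fails, \eqref{eq:deriv} gives $\Lambda_B'(x)\ge s'/(1-x)>0$. So the first condition is preserved. Since $\Lambda_B\le I<\infty$, the process stops at some $x<1$.

By Lemma \ref{lem:corr}, each function $-\partial\log Z_B/\partial w_\ba$ is non-decreasing in every coordinate on $[0,1)^{\A_B}$. By symmetry, its value at $w\one$ is $\gamma_B'(w)$. Let $\bW'$ be the coordinatewise minimum of $\bW$ and $w\one$. Since $Z_B$ is non-increasing,
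\[
\log\frac{Z_B(\bW)}{Z_B(w\one)}\le\log\frac{Z_B(\bW')}{Z_B(w\one)}\le\gamma_B'(w)\sum_{\ba\in\A_B}|W_\ba-w|.
\]
Combining this with \eqref{eq:ent}, \eqref{eq:W}, \eqref{eq:choice}, and $x\le r_j(x)$, we conclude that
\[
I_B-R\le\epsilon+\epsilon s+\frac2\pi\big(\sqrt{\epsilon s}+2\epsilon s\big)\longrightarrow0.
\]
This completes the last case.\qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ahunbay, M.~\c S., P.~W. Goldberg, E. Lock, P. Mertikopoulos, B.~S.~R. Pradelski, and B. Tarbush (2026). Avoiding the worst: The computational complexity of not worst-responding. arXiv:2602.10966.

Alon, N. and J.~H. Spencer (2016). \emph{The Probabilistic Method}, 4th ed. Wiley.

Anari, N. and S. Oveis Gharan (2017). A generalization of permanent inequalities and applications in counting and optimization. \emph{Proceedings of STOC}.

Arratia, R., L. Goldstein, and L. Gordon (1989). Two moments suffice for Poisson approximations: The Chen--Stein method. \emph{Annals of Probability} 17, 9--25.

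Bla\v zej, V., P. Dvo\v r\'ak, and M. Opler (2021). Bears with hats and independence polynomials. \emph{Proceedings of WG}.

Chan, S.~H. (2025). Normalized matching property for competing urn models. arXiv:2509.06273.

Fang, H. and B. Ma (2026). G\aa rding polynomials. arXiv:2604.27755.

Gurvits, L. (2006). Hyperbolic polynomials approach to Van der Waerden/Schrijver--Valiant like conjectures. \emph{Proceedings of STOC}.

Joag-Dev, K. and F. Proschan (1983). Negative association of random variables with applications. \emph{Annals of Statistics} 11, 286--295.

Kahn, J. and M. Neiman (2012). Conditional negative association for competing urns. \emph{Random Structures \& Algorithms} 41. arXiv:1001.0610.

Kokhas, K., A. Latyshev, and V. Retinsky (2020). Cliques and constructors in ``Hats'' game. arXiv:2004.09605.

Pradelski, B.~S.~R. and B. Tarbush (2024). Satisficing equilibrium. arXiv:2409.00832.

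Pradelski, B.~S.~R. and B. Tarbush (2025). On the existence of pure epsilon-equilibria. arXiv:2502.07585.

Radhakrishnan, J. (1997). An entropy proof of Bregman's theorem. \emph{Journal of Combinatorial Theory, Series A} 77, 161--164.

Rinott, Y. and M. Scarsini (2000). On the number of pure strategy Nash equilibria in random games. \emph{Games and Economic Behavior} 33, 274--293.

Schrijver, A. (1998). Counting 1-factors in regular bipartite graphs. \emph{Journal of Combinatorial Theory, Series B} 72, 122--135.

Scott, A.~D. and A.~D. Sokal (2005). The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma. \emph{Journal of Statistical Physics} 118, 1151--1261.

Stanford, W. (2004). Individually rational pure strategies in large games. \emph{Games and Economic Behavior} 47, 221--233.

Straszak, D. and N.~K. Vishnoi (2017). Belief propagation, Bethe approximation and polynomials. arXiv:1708.02581.\par}

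\end{document}
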